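# A short proof that the Maker–Breaker happy vertex game is PSPACE-complete on trees and on caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilaire, Montfort and Oijid proved that the Maker–Breaker happy vertex game is PSPACE-complete on trees and NP-hard on caterpillars. We give a short proof for trees that starts directly from quantified 3-SAT and uses one elementary lemma. The same lemma shows that the game is PSPACE-complete on caterpillars, which answers a question of those authors.

## 1. Introduction

In the *happy vertex game*, Maker and Breaker alternately claim free vertices of a graph $G$ until none remain. A vertex $v$ is *happy* if Maker has claimed its whole closed neighbourhood $N[v]$. The *score* is the number of happy vertices. Maker maximises it and Breaker minimises it. The problem SHVG asks, given $G$, an integer $s$ and the first player, whether Maker can guarantee a score of at least $s$.

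**Previous results.** Hilaire, Montfort and Oijid [5] introduced the game and proved the following.

**Theorem 1.** *SHVG is PSPACE-complete on trees.*

They also proved NP-hardness on *caterpillars*, the trees that become a path when their leaves are deleted. They asked whether that case is in NP or is PSPACE-complete. By contrast, the case $s=1$ is the Maker–Breaker domination game, which is solvable in polynomial time on trees [4].

The proof in [5] is the only one I know. It starts from the PSPACE-completeness of quantified MAX-2-SAT, due to Bagan et al. [1]. It removes the cycles of the formula one at a time with a gadget of three variables and four clauses, doubles the formula, and builds a tree. The analysis of the tree uses a general symmetry lemma (the "Super Lemma") and a move-ordering lemma. The caterpillar result needs a second chain of reductions, starting from bounded-occurrence MAX-2-SAT [2].

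**What is new.** Sections 2 and 3 give a simpler, self-contained proof of Theorem 1. A vertex of any degree tests the conjunction of its neighbours, so there is no need to pass through clauses of size two. A single substitution then makes the formula acyclic. Quantified MAX-2-SAT, iterated cycle removal and doubling all disappear, and each of the two general game lemmas is replaced by a one-paragraph argument.

Section 4 applies the same lemma to a different formula and strengthens the caterpillar result.

**Theorem 2.** *SHVG is PSPACE-complete on caterpillars.*

Both theorems are proved for either choice of first player. The only outside result used is the theorem of Stockmeyer and Meyer [7]: it is PSPACE-complete to decide the truth of a fully quantified Boolean formula whose matrix is a conjunction of three-literal clauses.

Membership of SHVG in PSPACE is immediate, since a play has $|V(G)|$ moves and the game tree can be evaluated depth first. Only hardness needs proof.

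**Borrowed ideas.** Forcing the order of play with graded numbers of leaves and extra tempo vertices comes from [1, 5]. Steps 1 and 2 below are simple forms of the symmetry and ordering arguments of those papers, proved here in full. The observation that acyclicity is needed only for a graph in which $x$ and $\bar x$ are separate vertices is from [5]. Section 4 uses the standard reduction to Schaefer's not-all-equal constraints [6] and Tovey's cycle of implications [8].

## 2. The simulation lemma

A *term game* $\Phi$ consists of Boolean variables $x_1,\dots,x_n$, each owned by Maker or Breaker, and a list of $m\ge1$ *terms*. A term is a nonempty conjunction of literals. The variables are set in order, each by its owner. Maker maximises the number of true terms and Breaker minimises it. Write $\operatorname{val}(\Phi)$ for this number under optimal play.

The graph $H(\Phi)$ has a vertex for each of the $2n$ literals and a vertex for each term. Each term is adjacent to its literals, and there are no other edges. In particular, $x_i$ is not adjacent to $\bar x_i$.

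**Lemma 3.** *Suppose $H(\Phi)$ is a forest. Given $\Phi$, an integer $k\ge 1$ and the first player, one can construct in polynomial time a tree $G$ and an integer $s$ such that*
$$\text{Maker can guarantee a score of at least } s \text{ on } G\iff \operatorname{val}(\Phi)\ge k .$$
*If every component of $H(\Phi)$ is a path whose ends are literals, then $G$ is a caterpillar.*

**Construction.** Let $T$ be the set of term vertices. List the vertices of $H(\Phi)$ in *blocks*
$$\{x_1,\bar x_1\},\ \dots,\ \{x_n,\bar x_n\},\ T .$$
Call an alternating play on these blocks *orderly* if each block is used up before the next is touched. In an orderly play, who opens a block depends only on the parity of the number of vertices before it. Going from left to right, insert a block consisting of one new isolated *dummy* vertex wherever needed, so that:

* $\{x_i,\bar x_i\}$ is opened by the owner of $x_i$;
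* $T$ is opened by Maker if $k$ is odd, and by Breaker if $k$ is even.

Call the literals and dummies *hubs*. Every component contains a hub, so we can join the components into one tree, the *core*, by adding edges between hubs. If the components are paths whose ends are hubs, join them end to end, so that the core is a path.

Number the blocks $B_r,\dots,B_1,B_0=T$ from left to right, and give each $v\in B_j$ the *weight* $w(v)=mj$. To obtain $G$, attach to each core vertex $v$ exactly $w(v)$ pairs of new leaves, called *pendants*. Every hub gets pendants, while the neighbours of a term vertex are still just its literals. The tree $G$ has $O(mn^2)$ vertices, and it is a caterpillar if the core is a path.

In every orderly play Maker takes one vertex from each block $\{x_i,\bar x_i\}$ and the same set of dummies. She therefore always collects the same total weight $W$. Put $s=W+\lceil k/2\rceil$.

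**Proof of correctness.** In the *core game*, the players alternately claim core vertices only, with the same first player. If Maker ends with the set $M$, her payoff is
$$f(M)=\sum_{v\in M}w(v)+\bigl|\{t\in T: N[t]\subseteq M\}\bigr| .$$

*Step 1: the game on $G$ has the same value as the core game.*

Suppose that Maker ends with the core set $M$ and exactly one pendant of each pair. Then no hub is happy. A hub $v$ has $w(v)$ happy pendants if $v\in M$, and none otherwise. So the score is $f(M)$.

Either player can play on $G$ as follows. If the opponent has just taken a pendant whose partner is free, take the partner. Otherwise follow an optimal strategy for the core game or, if the core is full, take any free pendant. The core moves then form a play of the core game, and this player gets at least one pendant of each pair. The score is monotone in Maker's set, so the result is at least as good for this player as $f(M)$. Hence each player can guarantee the value of the core game on $G$.

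*Step 2: in the core game, both players may be restricted to orderly play.*

Let $u,v$ be free vertices with $w(v)>w(u)$. The weights differ by at least $m$, and the second summand of $f$ lies between $0$ and $m$. Hence
$$f(X\cup\{v\})\ge f(X\cup\{u\})\qquad\text{whenever } u,v\notin X. \tag{1}$$
Take any strategy for the player to move that begins with $u$, and use it with the names $u$ and $v$ exchanged, so that it begins with $v$. Each resulting play is a play of the original strategy with $u$ and $v$ exchanged. If the player gets both vertices, the payoff is unchanged. Otherwise the player holds $v$ instead of $u$, and the opponent holds $u$ instead of $v$. By (1) this is no worse for the player, whether Maker or Breaker. So in every position some heaviest free vertex is an optimal move. By backward induction, allowing only such moves does not change the value.

*Step 3: orderly play is the term game.*

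In an orderly play Maker gets exactly one of $x_i,\bar x_i$. Declare that literal true. The owner of $x_i$ opens the block and so decides which literal this is. Thus the play before $T$ is exactly a play of $\Phi$, and it gives Maker weight $W$.

Suppose that $q$ terms are now true. Claiming a true term gives Maker one point, and claiming a false term gives her nothing. It is therefore optimal for both players to take true terms while any remain. If $k$ is odd, Maker opens $T$ and gains $\lceil q/2\rceil$. If $k$ is even, Breaker opens $T$ and Maker gains $\lfloor q/2\rfloor$. In both cases her gain is at least $\lceil k/2\rceil$ if and only if $q\ge k$. ∎

## 3. Trees: proof of Theorem 1

Take a quantified 3-CNF formula $\psi$. Give the universal variables to Maker and the existential variables to Breaker, in the order of quantification. Take the negations of the clauses as terms. Maker can force some term to be true if and only if $\psi$ is false.

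Now make one substitution:

> For each occurrence of a literal $\ell$ in one of these terms, create a variable $y$, replace that occurrence by $y$, and add the term $\ell\wedge\bar y$.

The new variables belong to Breaker and are set after all the old ones. Call the resulting term game $\Phi$.

Fix values of the old variables. If no original term is true, Breaker sets each $y$ equal to its $\ell$, and no term of $\Phi$ is true. If an original term $\ell_1\wedge\ell_2\wedge\ell_3$ is true, then one of
$$y_1\wedge y_2\wedge y_3,\qquad \ell_1\wedge\bar y_1,\qquad \ell_2\wedge\bar y_2,\qquad \ell_3\wedge\bar y_3$$
is true whatever Breaker does. Hence $\operatorname{val}(\Phi)\ge1$ if and only if $\psi$ is false.

Each new literal $y$ or $\bar y$ lies in exactly one term. So every component of $H(\Phi)$ is one of the following:

* a star centred at a term $y_1\wedge y_2\wedge y_3$;
* an old literal $\ell$, with a hanging path $\ell,\ (\ell\wedge\bar y),\ \bar y$ for each of its occurrences.

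Thus $H(\Phi)$ is a forest. Lemma 3 with $k=1$ reduces the falsity of $\psi$ to SHVG on trees. Since PSPACE is closed under complement, Theorem 1 follows. ∎

## 4. Caterpillars: proof of Theorem 2

We need a hard term game whose graph consists of paths. This time Maker is the existential player.

**Not-all-equal constraints.** Write $\mathrm{NAE}(a,b,c)$ for "the literals $a,b,c$ do not all have the same value". Given a quantified 3-CNF formula $\psi$, replace each clause $a\vee b\vee c$ by
$$\mathrm{NAE}(a,b,y)\wedge\mathrm{NAE}(\bar y,c,e).$$
Here $y$ is a new innermost existential variable for that clause, and $e$ is one new outermost existential variable shared by all clauses.

For $e=0$, a suitable $y$ exists exactly when $a\vee b\vee c$ holds. The choice $e=1$ gives the rest of the quantified formula the same truth value as $e=0$, because negating all variables preserves NAE constraints. So the new formula $\psi'$ is equivalent to $\psi$. Let $p$ be its number of constraints, and discard variables that occur in none.

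**The term game.** If a variable $x$ of $\psi'$ has $d$ occurrences, replace them by distinct *copies* $x^1,\dots,x^d$, keeping their signs. Put $x^{d+1}=x^1$, and create further variables $z_x^1,\dots,z_x^d$.

The copy $x^1$ takes the place of $x$ in the order of play. It belongs to Maker if $x$ is existential and to Breaker otherwise. All other new variables belong to Maker and are set last.

The terms of $\Phi$ come in $p+3p=4p$ groups:

* **(A)** for each constraint $\mathrm{NAE}(a,b,c)$, written with the copies, the three terms
$$a\wedge\bar b,\qquad b\wedge\bar c,\qquad c\wedge\bar a;$$
* **(B)** for each copy $x^i$, the two terms
$$\bar x^{i}\wedge z_x^i,\qquad x^{i+1}\wedge\bar z_x^{i}.$$

**Correctness.** The terms of a group are pairwise contradictory. So Maker reaches $4p$ if and only if every group contains a true term.

An A-group contains a true term exactly when its constraint holds. A B-group can be given a true term, by the choice of $z_x^i$, exactly when $x^i\le x^{i+1}$. The inequalities $x^1\le\dots\le x^d\le x^1$ say that all copies of $x$ agree. Therefore, once the first copies are set, Maker can reach $4p$ if and only if their values satisfy every constraint of $\psi'$. Hence $\operatorname{val}(\Phi)\ge4p$ if and only if $\psi'$ is true.

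**The graph.** Each literal of a copy lies in exactly one A-term and exactly one B-term. Each $z$-literal lies in exactly one term. So every component of $H(\Phi)$ is a seven-vertex path of the form

> $z$-literal, B-term, copy literal, A-term, copy literal, B-term, $z$-literal.

Lemma 3 with $k=4p$ produces a caterpillar, which proves Theorem 2. ∎

## 5. A by-product: Incidence

In Maker–Breaker *Incidence* [1], the players claim vertices as before, and Maker scores one point for each edge whose two ends she claims. Deciding whether she can reach a given score was shown to be PSPACE-complete on forests and NP-hard on unions of caterpillars in [5]. Davies and Kutner [3] extended PSPACE-completeness to trees.

**Corollary 4.** *Maker–Breaker Incidence is PSPACE-complete on caterpillars, for either first player.*

**Proof.** Membership in PSPACE is as before. For hardness, take $\Phi$ from Section 4, and replace each term vertex of $H(\Phi)$ by an edge between its two literals. This gives paths $P_1,\dots,P_{3p}$.

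Form the blocks as in Lemma 3, with $6p$ further dummy blocks in place of $T$. In orderly play Breaker gets $3p$ of these further dummies, say $b_1,\dots,b_{3p}$. Let the core be the path formed by $P_1,b_1,\dots,P_{3p},b_{3p}$, followed by all remaining dummies. Let $m'$ be its number of edges. Number the blocks $B_r,\dots,B_1$, give the vertices of $B_j$ weight $m'j$, and attach pendants as before.

Steps 1 and 2 apply with the second summand of $f$ replaced by the number of core edges inside $M$. In orderly play, no edge meeting a $b_i$ scores, and each dummy always goes to the same player. So the payoff is the number of true terms plus a constant $C$ computable in polynomial time. Maker can therefore guarantee $C+4p$ if and only if $\psi$ is true. ∎
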